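\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\add{\operatorname{add}}
\def\Ass{\operatorname{Ass}}
\def\Cok{\operatorname{Coker}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{Tr}}
\def\depth{\operatorname{depth}}
\def\cdim{\operatorname{\text{$C$}-dim}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\H{\mathrm H}
\def\D{\mathsf D}
\def\X{\mathcal X}

\begin{document}

\title[Embeddings into modules of finite $C$-dimension]{Embeddings into modules of finite $C$-dimension\\ for an arbitrary module $C$}
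\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a nonzero finitely generated module of depth $t$ over a commutative Noetherian local ring $R$. We prove that every finitely generated $R$-module embeds in a module of $C$-dimension at most $t$ exactly when $R$ is Cohen--Macaulay, $C$ is maximal Cohen--Macaulay, and the completion of $C$ has a dualizing direct summand. The bound $t$ is optimal, and it can be replaced by finiteness when the endomorphism ring of $C$ is local. This removes the semidualizing hypothesis from a theorem of Takahashi, Yassemi and Yoshino. Over a ring with a dualizing complex, we also solve the embedding problem for every class of modules closed under direct sums and cokernels of injections.
\end{abstract}
\maketitle

\section{Introduction}

In what follows $(R,\m,k)$ is a commutative Noetherian local ring of dimension $d$, with completion $\widehat R$. Modules are finitely generated unless we say otherwise, with the evident exceptions of injective and local cohomology modules.

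The starting point is a result of Foxby \cite[Theorem 2]{F}.

\begin{thm}[Foxby]
A Cohen--Macaulay local ring is Gorenstein if and only if each of its modules embeds in a module of finite projective dimension.
\end{thm}

Given a module $C$, let $\add C$ consist of the direct summands of the modules $C^a$ with $a\ge0$. The \emph{$C$-dimension} $\cdim X$ is the least length of a finite resolution of $X$ by modules in $\add C$, and is infinite if there is none. Foxby's theorem was extended as follows in \cite[Theorem 1.3]{TYY}, where $\tr$ is the Auslander transpose and $\Omega$ the syzygy.

\begin{thm}[Takahashi--Yassemi--Yoshino]\label{tyy}
For a semidualizing module $C$ of depth $t$, the following are equivalent, and they force $R$ to be Cohen--Macaulay.
\begin{enumerate}[\rm(1)]
\item $C$ is dualizing.
\item Every module embeds in a module of finite $C$-dimension.
\item $\tr\Omega^tk\otimes_RC$ embeds in a module of finite $C$-dimension.
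\end{enumerate}
\end{thm}

Otake \cite{O} related embeddings into modules of projective dimension at most $n$ to the $(n+1)$-torsionfreeness of $n$th syzygies, and so reproved the case $C=R$. Hochster and Yao \cite{HY} embedded modules of finite projective dimension in direct sums of quotients of $R$ by regular sequences, and Sather-Wagstaff \cite{SW} gave a version relative to $C$. In all of this work $C$ is free or semidualizing.

Our main theorem allows any nonzero $C$. Let $E$ be the injective hull of $k$, and put $T_n=(0:_E\m^n)$, a module of finite length.

\begin{thm}\label{main}
Let $C$ be a nonzero module of depth $t$. There is an integer $n_0$, depending on $C$, such that the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is Cohen--Macaulay, $C$ is maximal Cohen--Macaulay, and the dualizing module of $\widehat R$ is a direct summand of $\widehat C$.
\item Every module embeds in a module of $C$-dimension at most $t$.
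\item For some $n\ge n_0$, the module $T_n$ embeds in a module of $C$-dimension at most $t$.
\end{enumerate}
If the ring $\End_R(C)$ is local, then {\rm(1)} means that $C$ is dualizing, and in {\rm(2)} and {\rm(3)} it is enough that the $C$-dimension be finite.
\end{thm}

So the equivalence of (1) and (2) in Theorem \ref{tyy} needs no vanishing of Ext. Over a Henselian ring it holds for every indecomposable $C$. Examples in Section 3 show that $t$ cannot be replaced by $t+1$, and that indecomposability is not enough over general local rings.

Under stronger hypotheses on $C$ there are further tests. The next result contains all of Theorem \ref{tyy}.

\begin{thm}\label{tests}
Let $C$ be a module of depth $t$ such that $R\to\End_R(C)$ is bijective. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $C$ is dualizing.
\item Every module embeds in a module of finite $C$-dimension.
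\item Every cyclic module of finite length embeds in a module of finite $C$-dimension.
\end{enumerate}
If $\Ext^i_R(C,C)=0$ for $1\le i\le t$, they are also equivalent to:
\begin{enumerate}[\rm(1)]
\item[\rm(4)] $\tr\Omega^tk\otimes_RC$ embeds in a module of finite $C$-dimension.
\end{enumerate}
There is an integer $\nu$, depending only on $R$, such that for semidualizing $C$ they are also equivalent to:
\begin{enumerate}[\rm(1)]
\item[\rm(5)] $T_\nu$ embeds in a module, not necessarily finitely generated, that has a finite resolution by modules $C\otimes_RF$ with $F$ flat.
\end{enumerate}
\end{thm}

One would like to drop the bound $t$ and the hypothesis on $\End_R(C)$ at the same time. This is impossible: \emph{every} local ring with a dualizing complex, Cohen--Macaulay or not, has a module $C$ satisfying Theorem \ref{tyy}(2); see Corollary \ref{app}. In this generality the dualizing complex takes over the role of the dualizing module. We write $\D(R)$ for the derived category.

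\begin{thm}\label{class}
Suppose that $R$ has a normalized dualizing complex $D$. Let $\X$ be a class of modules closed under isomorphisms, finite direct sums and cokernels of injective homomorphisms. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item Every module embeds in a module belonging to $\X$.
\item Some complex $0\to Z_d\to\cdots\to Z_0\to0$ with terms in $\X$ is isomorphic in $\D(R)$ to $D\oplus L$ for a module $L$.
\end{enumerate}
\end{thm}

This yields an exact criterion for Theorem \ref{tyy}(2) when $\Ext_R^{>0}(C,C)=0$, with no condition on $\End_R(C)$. We do not obtain one when $C$ has both self-extensions and a nonlocal endomorphism ring; Example \ref{cusp} shows the obstacle.

\section{Proofs of Theorems \ref{main} and \ref{tests} and their applications}

We begin by fixing terminology.

\begin{defn}
A module $C$ is \emph{semidualizing} if $R\to\End_R(C)$ is bijective and $\Ext_R^{>0}(C,C)=0$. It is \emph{dualizing} if, in addition, it has finite injective dimension.
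\end{defn}

A dualizing module exists only over a Cohen--Macaulay ring \cite[Theorem (3.11)]{S}, where it is the canonical module. Also, $C$ is dualizing if and only if $\widehat C$ is. We write $(-)^\vee=\Hom_R(-,E)$ and $(-)^*=\Hom_R(-,R)$.

Theorem \ref{main} rests on four lemmas. The first three lead from embeddings to condition (1).

\begin{lem}\label{dual}
Let $C\ne0$ have depth $t$, and put $B=\H^t_\m(C)^\vee$. This is a finitely generated $\widehat R$-module, and the following hold.
\begin{enumerate}[\rm(a)]
\item If a module $M$ of finite length embeds in a module of $C$-dimension at most $t$, then $M^\vee$ is a quotient of $B^a$ for some $a$.
\item If $B$ is faithful over $\widehat R$, then $t=d$, the module $B$ is maximal Cohen--Macaulay, and $\End(B)\cong\End(\widehat C)^{\rm op}$ as $\widehat R$-algebras.
\item If $\widehat R$ is a direct summand of $B$, then Theorem \ref{main}{\rm(1)} holds.
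\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $M\subseteq X$, and let $0\to C_t\to\cdots\to C_0\to X\to0$ be exact with $C_i\in\add C$. Break it into exact sequences $0\to X_{i+1}\to C_i\to X_i\to0$, with $X_0=X$ and $X_t=C_t$. Since $\H^i_\m(C_i)=0$ for $i<t$, there are injections
\[
M\to\H^0_\m(X_0)\to\H^1_\m(X_1)\to\cdots\to\H^t_\m(C_t)\to\H^t_\m(C)^a .
\]
Now apply $(-)^\vee$.

(b) Write $\widehat R$ as a quotient of a regular local ring $Q$ of dimension $q$. Local duality gives $B\cong\Ext_Q^{q-t}(\widehat C,Q)$. Hence $B$ is finitely generated and $\dim B\le t$ by \cite[Corollary 3.5.11]{BH}. If $B$ is faithful, then $d\le t$, so $C$ is maximal Cohen--Macaulay. The other claims hold because $\Ext^{q-d}_Q(-,Q)$ is a duality on maximal Cohen--Macaulay $\widehat R$-modules \cite[Theorem 3.3.10]{BH}.

(c) By (b), the module $B$ and its summand $\widehat R$ are maximal Cohen--Macaulay. Thus $R$ is Cohen--Macaulay, and $\widehat C\cong\Ext_Q^{q-d}(B,Q)$ has the dualizing module $\Ext_Q^{q-d}(\widehat R,Q)$ as a summand.
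\end{proof}

The next lemma is a standard application of the Artin--Rees lemma.

\begin{lem}\label{ar}
For each module $B$ there is an integer $n_0\ge1$ such that, if $B$ surjects onto $R/\m^n$ for some $n\ge n_0$, then $R$ is a direct summand of $B$.
\end{lem}

\begin{proof}
Take a free presentation $F_1\xrightarrow{\phi}F_0\to B\to0$. Choose $n_0\ge1$ with $\Im\phi^*\cap\m^{n_0}F_1^*\subseteq\m\Im\phi^*$. A surjection $B\to R/\m^n$ with $n\ge n_0$ lifts to some $f\in F_0^*\setminus\m F_0^*$ with $\phi^*(f)\in\m^nF_1^*$. Then $\phi^*(f)=\phi^*(g)$ for some $g\in\m F_0^*$, and $f-g$ induces a surjection $B\to R$.
\end{proof}

The third lemma adapts the argument of Auslander and Buchsbaum. See \cite{St} for the semidualizing case, and \cite{V} for a related formula over local endomorphism rings.

\begin{lem}\label{ab}
Suppose that $\Lambda=\End_R(C)$ is local. If $\cdim X<\infty$, then $\cdim X\le\depth C$.
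\end{lem}

\begin{proof}
Put $t=\depth C$, and let $J$ be the radical of $\Lambda$. Projective $\Lambda$-modules are free, so every module in $\add C$ is isomorphic to some $C^a$. We may assume $X\ne0$. Choose a resolution
\[
0\to C^{a_s}\xrightarrow{\partial}C^{a_{s-1}}\to\cdots\to C^{a_0}\to X\to0
\]
with $a_s\neq0$ and $\sum a_i$ minimal, and suppose $s>t$. The matrix $\partial$ has entries in $J$, since a unit entry would allow us to split off $C\xrightarrow{1}C$.

As $s-1\ge t$, the depth lemma gives $\depth\Cok\partial\ge t$. Therefore $\Ext^t_R(k,\partial)$ is injective. On the other hand, $\Ext^t_R(k,C)$ is a nonzero $\Lambda$-module of finite length, so it contains an element $v\ne0$ with $Jv=0$. Then $(v,0,\dots,0)$ lies in the kernel of $\Ext_R^t(k,\partial)$, a contradiction.
\end{proof}

The fourth lemma produces embeddings. We index complexes homologically, and $K(x)$ is the Koszul complex on a sequence $x$. A dualizing complex $D$ is \emph{normalized} if $\RHom_R(k,D)\cong k$. It is then represented by a complex of injective modules whose term in degree $i$ is $\bigoplus_{\dim R/\p=i}E(R/\p)$; see \cite[Chapter V]{H}. If $R$ has a dualizing module $\omega$, then $D\cong\omega[d]$.

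We say that a bounded complex $Z$ has \emph{nonnegative depth} if $\H_i(\Hom_R(K(y),Z))=0$ for all $i>0$ and all sequences $y$ generating an $\m$-primary ideal. This property is preserved by finite direct sums and by isomorphisms in $\D(R)$. It holds for a module placed in degree $0$, and for $C[d]$ when $C$ is maximal Cohen--Macaulay. It also holds for $D$, because $\Hom_R(K(y),E(R/\p))$ is exact for $\p\ne\m$. Using such complexes in place of maximal Cohen--Macaulay modules is in the spirit of \cite{IMSW}.

\begin{lem}\label{emb}
Let $\mathcal C$ be a class of modules closed under finite direct sums. Let $Z$ be a bounded complex of nonnegative depth with terms in $\mathcal C$, and with $Z_i=0$ for $i>s$. Let either $S=R$, or $S=\widehat R$ with $R$ Cohen--Macaulay. Suppose that a normalized dualizing complex $D$ of $S$ is a direct summand of $S\otimes_RZ$ in $\D(S)$. Then every $R$-module embeds in a module having a resolution of length at most $s$ by modules in $\mathcal C$.
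\end{lem}

\begin{proof}
By primary decomposition it is enough to embed a module $M$ with $\Ass M=\{\p\}$. Let $x$ be a sequence generating the annihilator $I$ of $M$, and put
\[
e=\dim R/I,\qquad W=\Hom_R(K(x),Z),\qquad N=\H_e(W).
\]
The terms of $W$ lie in $\mathcal C$ and vanish in degrees above $s$.

Choose $y=y_1,\dots,y_e$ in $\m$ such that $(x,y)$ is $\m$-primary. Let $V$ be a complex with finitely generated homology modules, and let $z\in\m$. Then $\H_i(V)/z\H_i(V)$ embeds in $\H_{i-1}(\Hom_R(K(z),V))$. Applying this and Nakayama's lemma $e$ times, we find that $\H_i(W)\ne0$ implies $\H_{i-e}(\Hom_R(K(x,y),Z))\ne0$. Hence $\H_i(W)=0$ for $i>e$. The module $X=\Cok(W_{e+1}\to W_e)$ therefore has the resolution
\[
0\to W_s\to\cdots\to W_e\to X\to0,
\]
and it contains $N$. It remains to embed $M$ in some $N^a$.

Let $f:M\to N^a$ be given by a set of generators of $\Hom_R(M,N)$. By faithful flatness, it suffices to show that $(S\otimes_Rf)_\q$ is injective for each $\q\in\Ass_S(S\otimes_RM)$. Such a prime satisfies $\dim S/\q=e$. This is clear if $S=R$. Otherwise $\q$ is associated to $\widehat R/\p\widehat R$ by \cite[Theorem 23.2]{M}, and $\widehat R/\p\widehat R$ is unmixed by \cite[Theorem 2.1.15]{BH}. Thus $\q$ is minimal over $IS$.

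For a prime $\q'\subsetneq\q$, some member of $x$ acts invertibly on $E(S/\q')$. The injective model of $D$ now gives
\[
\H_e(\Hom_R(K(x),D))_\q\cong(0:_{E(S/\q)}I).
\]
This is the injective hull of the residue field of the Artinian ring $S_\q/IS_\q$, and it is a direct summand of $(S\otimes_RN)_\q$. Hence $(S\otimes_RM)_\q$ embeds in a finite direct sum of copies of $(S\otimes_RN)_\q$. The components of $(S\otimes_Rf)_\q$ generate all homomorphisms between these two modules, so $(S\otimes_Rf)_\q$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n_0$ be the integer that Lemma \ref{ar} assigns to the $\widehat R$-module $B=\H^t_\m(C)^\vee$.

(1) $\Rightarrow$ (2): Here $t=d$. Apply Lemma \ref{emb} with $\mathcal C=\add C$, $Z=C[d]$ and $S=\widehat R$.

(2) $\Rightarrow$ (3): This is a special case.

(3) $\Rightarrow$ (1): By Lemma \ref{dual}(a), some $B^a$ surjects onto $T_n^\vee\cong\widehat R/\m^n\widehat R$. The target is a local ring, so one of the $a$ components is already surjective. Lemmas \ref{ar} and \ref{dual}(c) give (1).

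Finally, let $\Lambda=\End_R(C)$ be local. By Lemma \ref{ab}, every finite $C$-dimension is at most $t$. The ring $\End(\widehat C)=\widehat\Lambda$ is local too, because $\m\widehat\Lambda$ lies in its radical and $\widehat\Lambda/\m\widehat\Lambda=\Lambda/\m\Lambda$. So $\widehat C$ is indecomposable, and (1) says precisely that $\widehat C$, equivalently $C$, is dualizing.
\end{proof}

One more lemma is needed for Theorem \ref{tests}. It provides a test module that does not depend on $C$.

\begin{lem}\label{split}
Let $K$ be the Koszul complex on a system of parameters $x$. There is an integer $\nu$ such that, for every module $X$ containing $T_\nu$, finitely generated or not, $K^\vee$ is a direct summand of $\Hom_R(K,X)$ in $\D(R)$. If $R$ is Cohen--Macaulay, any $\nu$ with $\m^\nu\subseteq(x)$ will do.
\end{lem}

\begin{proof}
The bounded complex $W=K^\vee$ has homology of finite length. By ascending induction on $i$, choose a finitely generated submodule $W'_i\subseteq W_i$ that contains cycles generating $\H_i(W)$ and satisfies $\partial W'_i=W'_{i-1}\cap\partial W_i$. Then $W'\to W$ is a quasi-isomorphism. Choose $\nu$ so that $W'_0\subseteq W_0=E$ lies in $T_\nu$. If $R$ is Cohen--Macaulay, we may take for $W'$ the module $(0:_Ex)$ in degree $0$.

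Let $\varepsilon:W\to E$ be the dual of the unit $R\to K$. If $T_\nu\subseteq X$, the inclusion $T_\nu\to E$ extends to $X$. So $\varepsilon$ factors through $X$ in $\D(R)$, and $\Hom_R(K,\varepsilon)$ factors through $\Hom_R(K,X)$. But $\Hom_R(K,\varepsilon)$ is dual to the map $K\to K\otimes_RK$, $a\mapsto a\otimes1$, which is split by the multiplication of $K$. Thus $\Hom_R(K,\varepsilon)$ is a split epimorphism onto $K^\vee$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tests}]
Take $K$ and $\nu$ from Lemma \ref{split}. The ring $\End_R(C)=R$ is local, so Theorem \ref{main} shows that (1) and (2) are equivalent. Clearly (2) implies (3), (4) and (5).

(3) $\Rightarrow$ (1): We may assume that $R$ is complete. Put $B=\H^t_\m(C)^\vee$. For an $\m$-primary ideal $I$, Lemmas \ref{ab} and \ref{dual}(a) show that the faithful $R/I$-module $(R/I)^\vee$ is a quotient of some $(B/IB)^a$. Hence
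\begin{equation}\tag{$*$}
(IB:_RB)=I.
\end{equation}
Every proper ideal is an intersection of $\m$-primary ideals, so $(*)$ holds for all ideals $I$. In particular $B$ is faithful. By Lemma \ref{dual}(b), $B$ is maximal Cohen--Macaulay and $\End_R(B)=R$. It follows that $\Ass R=\Ass B$ consists of minimal primes.

Let $\p$ be one of them. We claim that $B_\p$ is cyclic. If not, choose a simple submodule $L\subseteq B_\p$ and two maps $B_\p\to L$ that are linearly independent over the residue field of $R_\p$. As endomorphisms of $B_\p$, they are multiplications by linearly independent socle elements $\alpha,\beta\in R_\p$. Then $\alpha B_\p=L=\beta B_\p$. Localizing $(*)$ gives $\beta\in\alpha R_\p$, a contradiction.

So $B_\p\cong R_\p$ for every $\p\in\Ass R$. As $B$ is torsionfree, it is isomorphic to an ideal. By $(*)$ this is a cancellation ideal, that is, $IB=I'B$ implies $I=I'$. Anderson and Roitman \cite{AR} proved that a cancellation ideal of a local ring is generated by one nonzerodivisor. Hence $B\cong R$, and $C$ is dualizing by Lemma \ref{dual}(c) and Theorem \ref{main}.

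(4) $\Rightarrow$ (1): Let $F$ be a free resolution of $k$ with $\tr\Omega^tk=\Cok(F_t^*\to F_{t+1}^*)$, and put $M=\tr\Omega^tk\otimes_RC$. The differential induces a map $\iota:M\to F_{t+2}^*\otimes_RC$ with kernel $\Ext_R^{t+1}(k,C)$.

Let $g:M\to X$ be injective with $\cdim X<\infty$. By Lemma \ref{ab}, $X$ has an $\add C$-resolution of length at most $t$. By the assumed vanishing of Ext, it stays exact under $\Hom_R(C,-)$. So $Y=\Hom_R(C,X)$ has projective dimension at most $t$. Now $g$ is a cycle of degree $t+1$ in the complex
\[
\Hom_R(F^*\otimes_RC,X)\cong F\otimes_RY,
\]
and $\Tor^R_{t+1}(k,Y)=0$. Hence $g$ is a boundary, which means that it factors through $\iota$. Thus $\iota$ is injective and $\Ext_R^{t+1}(k,C)=0$.

The Bass numbers of $C$ do not vanish between its depth and its injective dimension \cite[Theorem (1.1)]{FFGR}. So $C$ has injective dimension $t$. In particular $\Ext_R^i(C,C)=0$ for $i>t$ as well, and $C$ is dualizing.

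(5) $\Rightarrow$ (1): The complexes $V$ for which $k\otimes^{\mathbf L}_R\RHom_R(C,V)$ has bounded homology form a thick subcategory of $\D(R)$. It contains $C\otimes_RF$ for every flat $F$, since $\RHom_R(C,C\otimes_RF)\cong F$. It therefore contains the module $X$ given by (5), then $\Hom_R(K,X)$, and then $K^\vee$ by Lemma \ref{split}. We have
\[
k\otimes_R^{\mathbf L}\RHom_R(C,K^\vee)\cong k\otimes^{\mathbf L}_R(C\otimes_RK)^\vee\cong(\RHom_R(k,C)\otimes_RK)^\vee .
\]
By Nakayama's lemma, $\RHom_R(k,C)$ has bounded homology. So $C$ has finite injective dimension.
\end{proof}

We record two applications. Over a Henselian local ring, an indecomposable module has a local endomorphism ring \cite[Chapter 1]{LW}. Theorem \ref{main} thus gives the first.

\begin{cor}\label{hens}
Let $R$ be Henselian and $C$ indecomposable. Every module embeds in a module of finite $C$-dimension if and only if $C$ is dualizing.
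\end{cor}

The second is the case $C=R$ of Theorem \ref{tests}.

\begin{cor}
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is Gorenstein.
\item Every cyclic module of finite length embeds in a module of finite projective dimension.
\item $T_\nu$ embeds in a module of finite flat dimension, not necessarily finitely generated.
\end{enumerate}
\end{cor}

\section{Proof of Theorem \ref{class} and examples}

The implication (1) $\Rightarrow$ (2) uses the pushout construction familiar from \cite{ABu}.

\begin{proof}[Proof of Theorem \ref{class}]
(2) $\Rightarrow$ (1): The complex $Z\cong D\oplus L$ has nonnegative depth. By Lemma \ref{emb}, every module embeds in a module with a finite resolution by members of $\X$. Such a module lies in $\X$, since $\X$ is closed under cokernels of injections.

(1) $\Rightarrow$ (2): Truncating a free resolution, represent $D$ by a complex $Y$ of finitely generated modules in degrees $0,\dots,d$. For $i=d,d-1,\dots,1$ in turn, choose an embedding $u:Y_i\to Z_i$ with $Z_i\in\X$. Replace $Y_i$ by $Z_i$, and replace $Y_{i-1}$ by the pushout of $u$ and $Y_i\to Y_{i-1}$. The new complex contains the old one with quotient $\Cok u\xrightarrow{1}\Cok u$, so the two are quasi-isomorphic.

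We may thus assume that $Y_i\in\X$ for $i\ge1$. Embedding $Y_0$ in some $Z_0\in\X$ gives a complex $Z$ with terms in $\X$ and an exact triangle $D\to Z\to L\to D[1]$, where $L=Z_0/Y_0$. The last map is zero, because $D[1]$ is represented by a bounded complex of injective modules in positive degrees. Hence $Z\cong D\oplus L$.
\end{proof}

\begin{cor}\label{app}
Suppose that $R$ has a normalized dualizing complex $D$.
\begin{enumerate}[\rm(a)]
\item There is a module $C$ such that every module embeds in a module of $C$-dimension at most $d$.
\item Let $C$ be a module with $\Ext_R^{>0}(C,C)=0$. Every module embeds in a module of finite $C$-dimension if and only if $D$ is isomorphic in $\D(R)$ to a bounded complex with terms in $\add C$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Represent $D$ by a complex $Y$ of finitely generated modules in degrees $0,\dots,d$. Put $C=\bigoplus_iY_i$ and apply Lemma \ref{emb}.

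(b) Sufficiency follows from Lemma \ref{emb}. For necessity, the vanishing of Ext makes the functor $\mathsf K^b(\add C)\to\D(R)$ fully faithful. Its source is equivalent to the category of perfect complexes over $\End_R(C)$, in which idempotents split. So its essential image $\mathcal T$ is thick. The class $\X$ of modules in $\mathcal T$ satisfies the hypotheses of Theorem \ref{class} and contains all modules of finite $C$-dimension. Hence $D\oplus L\in\mathcal T$ for some $L$, and so $D\in\mathcal T$.
\end{proof}

We close with examples. The first shows that the bound $t$ in Theorem \ref{main} is optimal for every value of $t$.

\begin{ex}
(a) Let $R$ be complete of depth $d-1$. Then $D$ is represented by a complex $N\to F$ in degrees $d$ and $d-1$, with $F$ free. In the exact sequence $\H^{i-d}_\m(D)\to\H^i_\m(N)\to\H^i_\m(F)$, the outer terms vanish for $i<d-1$. So $C=R\oplus N$ has depth $t=d-1$. By Lemma \ref{emb}, every module embeds in a module of $C$-dimension at most $t+1$. Yet $R$ is not Cohen--Macaulay.

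(b) Let $R$ be complete and Cohen--Macaulay but not Gorenstein, with dualizing module $\omega$. Take an exact sequence $0\to N\to F\to\omega\to0$ with $F$ free, and put $C=R\oplus N$, so that $t=d$. Lemma \ref{emb}, applied to $N\to F$ in degrees $d+1$ and $d$, again gives the bound $t+1$. Suppose that $\omega$ is a summand of $C$. Then it is a summand of $N$, and $F/\omega$ is maximal Cohen--Macaulay. So $\omega\to F$ splits, which is impossible because $R$ is not Gorenstein.
\end{ex}

The Henselian hypothesis in Corollary \ref{hens} cannot be removed.

\begin{ex}
Let $R$ be the local ring at the origin of the irreducible complex plane curve $uv(u^2-v^2)+u^5+2v^5=0$. It is a Gorenstein domain of dimension one, and $\widehat R=\mathbb C[[u,v]]/(f_1f_2f_3f_4)$ is reduced with four smooth branches. We use two descent results.
\begin{itemize}
\item An $\widehat R$-module is the completion of an $R$-module if and only if its ranks on the four branches agree (Levy and Odenthal \cite{LO}; see also \cite[Chapter 2]{LW}).
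\item If $\widehat U$ is a direct summand of $\widehat V$, then $U$ is a direct summand of $V$ \cite{Ro}.
\end{itemize}

Put $g=f_1f_2f_3$, $A=\widehat R/(g)$, and $N_i=\widehat R/(f_if_4)$ for $i=1,2,3$. There is an $R$-module $U$ with $\widehat U\cong A^2\oplus N_1\oplus N_2\oplus N_3$. It is torsionfree of rank three, so it contains a copy of $R^3$ with quotient of finite length. Choose $n\ge1$ and $b$ such that $U/R^3$ embeds in $T_n^b$.

Writing $\m$ also for the maximal ideal of $\widehat R$, we have
\[
\Ext^1_{\widehat R}(A,T_n)^\vee\cong\Tor_1^{\widehat R}(A,\widehat R/\m^n)\cong((g)\cap\m^n)/g\m^n\supseteq g\m^{n-1}/g\m^n\ne0 .
\]
Take a nonsplit extension $0\to T_n\to A'\to A\to0$. A decomposition of $A'$ induces decompositions of $\H^0_\m(A')=T_n$ and of $A$, both of which are indecomposable. A nontrivial one would therefore split the extension. So $A'$ is indecomposable.

Let $C$ be an $R$-module with $\widehat C\cong A\oplus A'\oplus N_1\oplus N_2\oplus N_3$. By the Krull--Schmidt theorem, the completion of a summand of $C$ has ranks
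\[
(a+c_1,\ a+c_2,\ a+c_3,\ c_1+c_2+c_3),\qquad a\in\{0,1,2\},\quad c_i\in\{0,1\},
\]
where $a$ counts the summands $A,A'$ that occur and $c_i$ counts $N_i$. These ranks agree only if $c_1=c_2=c_3$ and $a=2c_1$. Hence $C$ is indecomposable. It has depth zero, so it is not dualizing.

Now $U$ is a summand of $C^2$, and $T_n\subseteq C$. Let $Z$ be the complex $U\to C^b$ in degrees $1$ and $0$ obtained from $U/R^3\subseteq T_n^b$. Then $\H_1(Z)=R^3$. Since $\Ext^2_R(-,R)=0$, we get $Z\cong R[1]^3\oplus\H_0(Z)$, and $R[1]$ is a normalized dualizing complex. By Lemma \ref{emb}, every $R$-module embeds in a module of $C$-dimension at most one.
\end{ex}

For arbitrary $C$, Lemma \ref{emb} gives a sufficient condition for Theorem \ref{tyy}(2). Theorem \ref{class} gives a necessary one, when applied to the smallest class $\X_C$ that contains $\add C$ and satisfies its hypotheses. The necessary condition is not sufficient in general.

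\begin{ex}\label{cusp}
Let $R=k[[z^2,z^3]]$ and $C=k[[z]]$. The module $C$ is indecomposable and not dualizing. By Corollary \ref{hens}, some module embeds in no module of finite $C$-dimension. However, $\X_C$ contains $C/zC\cong k$, and the complex $C\to C/R\cong k$ in degrees $1$ and $0$ represents $R[1]$. By Theorem \ref{class}, every module embeds in a member of $\X_C$.
\end{ex}

\end{document}
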